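\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip,hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[theo]{Hypothesis}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\sR}{{}^*\mathbf{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\irr}{\operatorname{Irr}}
\newcommand{\bl}{\operatorname{bl}}

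\title{\bf Brauer--Lusztig blocks and $e$-Harish-Chandra series:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rossi's theorem that each Brauer--Lusztig block of a finite reductive group is a disjoint union of $e$-Harish-Chandra series. The original proof rests on the Cabanes--Enguehard classification of blocks. We replace that classification by an induction through the centraliser of a single element of order $\ell$. Neither the Jordan decomposition of characters nor any information on unipotent characters is needed.
\end{abstract}

\section{Introduction}

The local-global conjectures predict that the characters in an $\ell$-block of a finite group can be counted in normalisers of $\ell$-subgroups. For finite reductive groups in non-defining characteristic, Rossi \cite{Ros22} has proposed versions of these conjectures in which $\ell$-subgroups give way to $e$-split Levi subgroups. His reduction theorems for them are built on a description of the characters of a block by means of Deligne--Lusztig induction. That description is the subject of this paper.

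\subsection{$e$-Harish-Chandra theory}

Let $\bG$ be a connected reductive group with a Frobenius endomorphism $F$ relative to $\mathbb{F}_q$, and let $(\bG^*,F^*)$ be its dual. Let $\ell$ be a prime not dividing $q$, and $e$ the order of $q$ modulo $\ell$. A \emph{Brauer--Lusztig block} is a non-empty set of the form
\[\E(\bG^F,B,[s]):=\irr(B)\cap\E(\bG^F,[s]),\]
where $B$ is an $\ell$-block of $\bG^F$ and $\E(\bG^F,[s])$ is the rational Lusztig series of a semisimple element $s\in\bG^{*F^*}$. The \emph{$e$-Harish-Chandra series} $\E(\bG^F,(\bL,\lambda))$ of an $e$-cuspidal pair $(\bL,\lambda)$ is the set of irreducible constituents of $\R_\bL^\bG(\lambda)$. We prove the following result, which is \cite[Theorem A]{Ros22}, under its original hypothesis.

\begin{theoA}[Rossi]\label{thm:A}
Under Hypothesis \ref{hyp}, every Brauer--Lusztig block decomposes as
\[\E(\bG^F,B,[s])=\coprod_{(\bL,\lambda)}\E(\bG^F,(\bL,\lambda)),\]
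with one term for each $\bG^F$-class of $(e,s)$-cuspidal pairs $(\bL,\lambda)$ satisfying $\bl(\lambda)^{\bG^F}=B$.
\end{theoA}

Rossi reduces to $\ell$-regular $s$ and then applies three results of Cabanes and Enguehard: the compatibility of twisted induction with blocks, the classification of blocks, and the Jordan criterion for cuspidality \cite[Theorem 2.5, Theorem 4.1 and Proposition 1.10]{CE99}. The last two depend on the Jordan decomposition of characters and on the unipotent theory of \cite{BMM93,CE94}. The related descriptions of blocks in \cite{Eng13,KM23} also go through the Jordan decomposition. We use none of these results. Two ideas make this possible.

The first is to prove that the virtual characters $\R_\bL^\bG(\lambda)$ of two cuspidal pairs are \emph{proportional}, instead of proving that the pairs are conjugate. Proportionality is preserved by every linear map, so it passes from a Levi subgroup to $\bG$ with no further work. One application of the Mackey formula, at the very end, turns it into conjugacy.

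The second is a dichotomy for a block $B$ with defect group $D$. Either $B$ is nilpotent, or $D\cap[\bG,\bG]$ has an element $z$ of order $\ell$ that is not central in $\bG$ but is central in $D$ modulo $Z(\bG)$. (For the principal block of $\mathrm{GL}_\ell(q)$ with $\ell\mid q-1$, take $z=\mathrm{diag}(1,\zeta,\dots,\zeta^{\ell-1})$, where $\zeta$ has order $\ell$.) In the second case $C_\bG^\circ(z)$ lies in a proper $e$-split Levi subgroup. A non-vanishing theorem of Brauer forces a conjugate of every $(e,\ell')$-cuspidal pair of $B$ into that subgroup, and induction applies.

Several ingredients are borrowed. The statements of Propositions \ref{prop:blocks} and \ref{prop:prop} are known from \cite{CE99}, and the linear independence in Lemma \ref{lem:indep} goes back to \cite{GH91}. Combining Brauer's second main theorem with the character formula, as in Proposition \ref{prop:blocks}, is the method of \cite{FS82,CE94}. The removal of the $\ell$-part of $s$ in Lemma \ref{lem:transfer} follows \cite{CE94} and \cite[Section 4]{Ros22}. The use of quadratic action, as in Lemma \ref{lem:quad}, is due to Cabanes \cite{Cab94}. Lemma \ref{lem:pgroup} is a variant of a result of Alperin \cite{Alp64}, and a version of Lemma \ref{lem:cent} for a smaller set of primes is \cite[Lemma 3.2 (v)]{Ros23}. To our knowledge, the proof of Proposition \ref{prop:prop} is new.

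\subsection{Reader's guide}

Section \ref{sec:prelim} lists the standard results that we quote and proves four lemmas. Section \ref{sec:regular} treats the series of $\ell$-regular elements; it takes the place of \cite{CE99}. Section \ref{sec:main} deduces Theorem \ref{thm:A}.

\section{Preliminaries}\label{sec:prelim}

An \emph{$e$-pair} $(\bL,\lambda)$ consists of an $e$-split Levi subgroup $\bL$ and $\lambda\in\irr(\bL^F)$. We write $(\bL,\lambda)\leq_e(\bK,\kappa)$ if $\bL\leq\bK$ and $\kappa$ occurs in $\R_\bL^\bK(\lambda)$, and we write $\ll_e$ for the transitive closure. The minimal pairs are called \emph{$e$-cuspidal}. Equivalently, $\sR_\bM^\bL(\lambda)=0$ for all $e$-split $\bM<\bL$. An \emph{$(e,s)$-pair} is one with $\lambda\in\E(\bL^F,[s'])$ for a $\bG^{*F^*}$-conjugate $s'$ of $s$. If $s$ is $\ell$-regular, we call it an \emph{$(e,\ell')$-pair}. The union of the Lusztig series of $\ell$-regular elements is denoted by $\E(\bG^F,\ell')$.

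The following is \cite[Hypothesis 4.1]{Ros22} written out in full.

\begin{hyp}\label{hyp}\leavevmode
\begin{enumerate}
\item The prime $\ell\geq5$ is good for $\bG$ and divides none of $q$, $|Z(\bG)^F:Z^\circ(\bG)^F|$ and $|Z(\bG^*)^{F^*}:Z^\circ(\bG^*)^{F^*}|$.
\item Deligne--Lusztig induction between $F$-stable Levi subgroups of $\bG$ is independent of the parabolic subgroup used.
\item The Mackey formula holds for $(\bG,F)$.
\item If $\bK$ is an $F$-stable Levi subgroup of $\bG$ and $(\bL,\lambda)$ is an $(e,\ell')$-cuspidal pair of $\bK$, then $(\bL,\lambda)\ll_e(\bK,\kappa)$ implies $(\bL,\lambda)\leq_e(\bK,\kappa)$.
\end{enumerate}
\end{hyp}

We assume (i) and (ii) throughout. Parts (iii) and (iv) are each used once, in the proof of Theorem \ref{thm:partition}. A recent preprint of Cotner \cite{Cot26} proves (iii), and hence (ii), for all groups, but we do not rely on it.

\subsection{Good primes and $e$-split Levi subgroups}

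Put $E:=\{e\ell^i\mid i\geq0\}$. An $F$-stable Levi subgroup $\bL$ is $e$-split if $\bL=C_\bG(Z^\circ(\bL)_{\Phi_e})$, and $E$-split if $\bL=C_\bG(Z^\circ(\bL)_{\Phi_E})$. Suppose that $\bL$ is $e$-split and shares a maximal torus with an $F$-stable Levi subgroup $\bK$. Then $\bL\cap\bK=C_\bK(Z^\circ(\bL)_{\Phi_e})$ is $e$-split in $\bK$. We also need \cite[Propositions 13.12, 13.16 and 13.19]{CE04}:
\begin{enumerate}[label=(G\arabic*)]
\item Hypothesis \ref{hyp} (i) is inherited by $\bG^*$ and by $F$-stable Levi subgroups.
\item If $A\leq\bG^F$ is an abelian $\ell$-subgroup, then $C^\circ_\bG(A)$ is an $E$-split Levi subgroup and $C_{\bG^F}(A)=C_\bG^\circ(A)^F$.
\item If $\bL$ is $E$-split, then $\bL=C_\bG^\circ(Z(\bL)^F_\ell)$.
\end{enumerate}

\begin{lem}\label{lem:cent}
Let $z\in[\bG,\bG]^F$ have order $\ell$, with $z\notin Z(\bG)$. Then $\bC:=C^\circ_\bG(z)$ lies in a proper $e$-split Levi subgroup of $\bG$.
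\end{lem}

\begin{proof}
Fix an $F$-stable maximal torus $\bT$ of $\bC$; it contains $z$. On the cocharacters of $\bT$, the map $F$ acts as $q\phi$ with $\phi$ of finite order. Decompose the complex span of the coroots as $\bigoplus V_i$ according to the irreducible components of the root system. Let $U_i\leq V_i$ be the common kernel of the roots of $\bC$, so that $U:=\bigoplus U_i$ is the cocharacter space of $Z^\circ(\bC)/Z^\circ(\bG)$. Since $\bC$ is proper and $E$-split, $\phi$ has an eigenvalue $\xi\eta$ on $U$ with $\xi$ of order $e$ and $\eta$ of $\ell$-power order. We show that $\xi$ is also an eigenvalue on $U$. Then $C_\bG(Z^\circ(\bC)_{\Phi_e})$ is the required subgroup.

The eigenvalue $\xi\eta$ occurs on the sum of the $U_i$ over some $\phi$-orbit of components, say the orbit of $V_j$, of length $m$. The eigenvalues of $\phi$ on this sum are all the $m$-th roots of the eigenvalues of $\phi^m$ on $U_j$. It is therefore enough to prove that the $\ell$-part $u$ of $\phi^m$ is trivial on $U_j$, because then $\xi^m=(\xi\eta)^m$.

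Let $\pi:\bG_{\rm sc}\to[\bG,\bG]$ be the simply connected covering and $\bT_{\rm sc}:=\pi^{-1}(\bT\cap[\bG,\bG])$. The kernel of $\pi$ is dual to $Z(\bG^*)/Z^\circ(\bG^*)$, compatibly with the Frobenius maps, so it has no $F$-fixed element of order $\ell$. As $|\bT_{\rm sc}^F|=|(\bT\cap[\bG,\bG])^F|$, we can lift $z$ to $\tilde z\in\bT_{\rm sc}^F$ of order $\ell$. View $\tilde z$ in the coroot lattice modulo $\ell$. There $\phi$ multiplies it by $q^{-1}\in\mathbb{F}_\ell^\times$, so $u$ fixes $\tilde z$ and hence its $j$-th component.

A connected Dynkin diagram has no symmetry of order $\ell\geq5$. So $u$ acts on $V_j$ as an element $w$ of the Weyl group of the $j$-th component, and $w$ fixes $\tilde z$. Since $C_{\bG_{\rm sc}}(\tilde z)$ is connected \cite[Theorem 14.16]{MT11}, $w$ is a product of reflections in roots of $\bC$. These act trivially on $U_j$.
\end{proof}

\begin{lem}\label{lem:quad}
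Let $z\in\bG^F$ have order $\ell$ and normalise a $\Phi_e$-torus $\bS$. If $[\bS^F_\ell,z,z]=1$, then $z$ centralises $\bS$.
\end{lem}

\begin{proof}
Suppose that the $\Phi_e$-torus $\bS':=[\bS,z]$ is non-trivial. Its cocharacter lattice $Y$ is killed by $\Phi_\ell(z)$, so it is a projective module over the Dedekind ring $\mathbb{Z}[X]/(\Phi_\ell)$, with $X$ acting as $z$. Hence the $\ell$-torsion $Y/\ell Y$ of $\bS'$ is free over the local ring $\mathbb{F}_\ell[X]/(X-1)^{\ell-1}$. Now $F$ commutes with $z$, and $F^e=q^e$ is trivial on $Y/\ell Y$. As $\ell\nmid e$, the $F$-fixed points form a direct summand, which is again free. This summand is non-zero because $\ell$ divides $\Phi_e(q)$, and it is killed by $(X-1)^2$ by assumption. This contradicts $\ell-1>2$.
\end{proof}

\subsection{Deligne--Lusztig induction}

Let $d^1$ denote multiplication by the characteristic function of the $\ell$-regular elements. For an $F$-stable Levi subgroup $\bL$ we use the following facts.
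\begin{enumerate}[label=(D\arabic*)]
\item Induction is transitive, and $\R_\bL^\bG(\lambda)\neq0$ for $\lambda\in\irr(\bL^F)$ \cite[Chapters 11 and 12]{DM91}. It sends $\mathbb{Z}\E(\bL^F,[s])$ into $\mathbb{Z}\E(\bG^F,[s])$ \cite[Proposition 15.7]{CE04}. By adjunction, $\sR_\bL^\bG$ sends $\mathbb{Z}\E(\bG^F,\ell')$ into $\mathbb{Z}\E(\bL^F,\ell')$.
\item $\R_\bL^\bG$ and $\sR_\bL^\bG$ commute with multiplication by any class function of $\bG^F$ whose values depend only on semisimple parts \cite[Proposition 12.6]{DM91}. This covers $d^1$ and linear characters of $\ell$-power order.
\item If $g\in\bL^F$ and $C_\bG^\circ(g_\ell)\leq\bL$, then $\sR_\bL^\bG(f)(g)=f(g)$ for every class function $f$ of $\bG^F$. This is a case of the character formula; see \cite[21.4]{CE04}.
\item Each character in $\E(\bG^F,\ell')$ has $Z(\bG)^F_\ell$ in its kernel, since it occurs in some $\R_\bT^\bG(\theta)$ with $\theta$ of order prime to $\ell$.
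\end{enumerate}

\subsection{Blocks of finite groups}

We follow \cite{Nav98} for block theory and write $\bl(\chi)$ for the block of $\chi$. Brauer induction is transitive. It is defined from centralisers of abelian $\ell$-subgroups \cite[Theorem 4.14]{Nav98}, and so from $\bL^F$ to $\bG^F$ whenever $\bL$ is $E$-split.

Let $(D,b_D)$ be a maximal subpair of a block $B$ of a finite group $X$. We recall from \cite{AB79} that each $Q\leq D$ determines a unique block $b_Q$ of $C_X(Q)$ with $(Q,b_Q)\leq(D,b_D)$, and that $b_Q^{C_X(A)}=b_A$ if $A\leq Q$ and $Q$ is abelian. Moreover, every $B$-subpair is conjugate to some $(Q,b_Q)$ such that $C_D(Q)$ is a defect group of $b_Q$. If $N_X(Q)/C_X(Q)$ is an $\ell$-group for all $Q\leq D$, then $B$ is nilpotent, and so has exactly one irreducible Brauer character \cite{BP80}.

The next lemma is Brauer's non-vanishing theorem for major subsections \cite{Bra68}. We include its proof.

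\begin{lem}\label{lem:brauer}
Let $\chi\in\irr(X)$ lie in a block with defect group $P$, and let $Z$ be a central $\ell$-subgroup of $X$ in the kernel of $\chi$. If $z\in P$ and $[z,P]\leq Z$, then $\chi(g)\neq0$ for some $g$ with $g_\ell=z$.
\end{lem}

\begin{proof}
The block of $\chi$ in $X/Z$ has defect group $P/Z$ \cite[Theorem 9.10]{Nav98}, and $\chi$ is constant on cosets of $Z$. So we may assume that $Z=1$. Let $\omega$ and $\omega'$ be the modular central characters of $\bl(\chi)$ and of its Brauer correspondent in $N:=N_X(P)$, evaluated on class sums. From a defect class we obtain an $\ell$-regular $y$ such that $\omega(y^X)\neq0$ and $P$ is a Sylow $\ell$-subgroup of $C_X(y)$. For $g\in\{y,zy\}$, Sylow's theorem gives $g^X\cap C_X(P)=g^N$, and so $\omega(g^X)=\omega'(g^N)$. As $P$ acts trivially on the simple modules of $N$ in characteristic $\ell$, we get
\[\omega((zy)^X)=|C_N(y):C_N(zy)|\,\omega(y^X).\]
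The index is prime to $\ell$, whence $\chi(zy)\neq0$.
\end{proof}

\begin{lem}\label{lem:pgroup}
Let $D$ be a finite $\ell$-group, $N\unlhd D$ and $Z\leq Z(D)$. If $N\setminus Z$ contains an element $x$ of order $\ell$, then it contains an element $z$ of order $\ell$ with $[z,D]\leq Z$.
\end{lem}

\begin{proof}
For $P\leq D$ put $\Omega(P):=\{y\in P\cap N\mid y^\ell=1,\ [y,P]\leq Z\}$. This is a subgroup, because it generates a group of class at most $2$ and $\ell$ is odd. If $\Omega(P)\nleq Z$, then $N_D(P)$ fixes a non-trivial element of $\Omega(P)Z/Z$, so that $\Omega(N_D(P))\nleq Z$. Start from $P=\langle x\rangle$ and take normalisers until $D$ is reached.
\end{proof}

\section{$(e,\ell')$-pairs and blocks}\label{sec:regular}

We begin with the compatibility of induction with blocks.

\begin{lem}\label{lem:indep}
Let $f\in\mathbb{C}\E(\bG^F,\ell')$, let $x\in\bG^F$ be an $\ell$-element and put $\bC:=C_\bG^\circ(x)$. Then $f(xy)=\sR_\bC^\bG(f)(y)$ for every $\ell$-regular $y\in\bC^F=C_{\bG^F}(x)$. Consequently $d^1$ is injective on $\mathbb{C}\E(\bG^F,\ell')$.
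\end{lem}

\begin{proof}
We have $f(xy)=\sR_\bC^\bG(f)(xy)$ by (D3), and the factor $x$ may be dropped by (D1) and (D4). If $d^1f=0$, then (D2) gives $f(xy)=\sR_\bC^\bG(d^1f)(y)=0$ for all such $x$ and $y$. Thus $f=0$.
\end{proof}

\begin{prop}\label{prop:blocks}
If $\bL$ is $E$-split and $\lambda\in\E(\bL^F,\ell')$, then every constituent of $\R_\bL^\bG(\lambda)$ lies in $\bl(\lambda)^{\bG^F}$.
\end{prop}

\begin{proof}
If $\bL<\bG$, then (G3) provides $x\in Z(\bL)^F_\ell$ with $\bL\leq C_\bG^\circ(x)<\bG$. By transitivity and induction on $\dim\bG$, we may assume that $\bL=C^\circ_\bG(x)$. Let $\chi$ occur in $\R_\bL^\bG(\lambda)$. The component of $\sR_\bL^\bG(\chi)$ in $\bl(\lambda)$ is non-zero, and it stays non-zero after applying $d^1$, by Lemma \ref{lem:indep} for $\bL$. By the same lemma for $\bG$, the function $y\mapsto\chi(xy)$ on the $\ell$-regular elements of $\bL^F$ involves a Brauer character of $\bl(\lambda)$. Brauer's second main theorem now gives $\bl(\lambda)^{\bG^F}=\bl(\chi)$.
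\end{proof}

The next result is the heart of the proof.

\begin{prop}\label{prop:prop}
Let $B$ be a block of $\bG^F$. As $(\bL,\lambda)$ runs over the $(e,\ell')$-cuspidal pairs with $\bl(\lambda)^{\bG^F}=B$, the virtual characters $\R_\bL^\bG(\lambda)$ are pairwise proportional.
\end{prop}

\begin{proof}
We use induction on $\dim\bG$. Fix a maximal $B$-subpair $(D,b_D)$. Put $N:=D\cap[\bG,\bG]$ and $Z:=Z(\bG)^F_\ell\leq D$.

Suppose first that all elements of order $\ell$ in $N$ lie in $Z$. Let $y\in\bG^F$ be an $\ell$-regular element normalising some $Q\leq D$. Then $y$ fixes the elements of order $\ell$ in $Q\cap N$, and so centralises $Q\cap N$ because $\ell$ is odd \cite[Theorem 5.3.10]{Gor80}. Also $[Q,y]\leq Q\cap N$, so $y$ centralises $Q$ by coprime action. Hence $B$ is nilpotent and has one irreducible Brauer character. By Lemma \ref{lem:indep}, it contains at most one member of $\E(\bG^F,\ell')$. By Proposition \ref{prop:blocks}, each $\R_\bL^\bG(\lambda)$ is a multiple of that character.

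Otherwise Lemma \ref{lem:pgroup} gives $z\in N\setminus Z$ of order $\ell$ with $[z,D]\leq Z$. By Lemma \ref{lem:cent}, there is an $e$-split Levi subgroup $\bK$ with $C_\bG^\circ(z)\leq\bK<\bG$. We claim that each pair $(\bL,\lambda)$ in the statement satisfies, after conjugation in $\bG^F$,
\begin{equation}\label{eq:claim}
\bL\leq\bK\qquad\text{and}\qquad\bl(\lambda)^{\bK^F}=(b_{\langle z\rangle})^{\bK^F}.
\end{equation}
Granting this, the virtual characters $\R_\bL^\bK(\lambda)$ are proportional by induction, and we conclude by applying $\R_\bK^\bG$.

To prove \eqref{eq:claim}, put $A:=Z(\bL)^F_\ell$, so that $(A,\bl(\lambda))$ is a $B$-subpair by (G2) and (G3). After conjugating, we may assume that $A\leq D$, that $\bl(\lambda)=b_A$, and that $C_D(A)$ is a defect group of $\bl(\lambda)$. Since $[A,z]\leq Z\leq A$, the element $z$ normalises $A$, hence $\bL=C^\circ_\bG(A)$, hence $\bS:=Z^\circ(\bL)_{\Phi_e}$. Moreover $[\bS^F_\ell,z,z]\leq[Z,z]=1$. So $z\in C_\bG(\bS)=\bL$ by Lemma \ref{lem:quad}, and therefore $z\in C_D(A)$.

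By (D4) and Lemma \ref{lem:brauer}, there is $g\in\bL^F$ with $g_\ell=z$ and $\lambda(g)\neq0$. The group $\bL\cap\bK$ contains $C_\bL^\circ(z)$. In particular it contains $g$ and a maximal torus, so it is $e$-split in $\bL$. By (D3),
\[\sR^\bL_{\bL\cap\bK}(\lambda)(g)=\lambda(g)\neq0.\]
As $\lambda$ is $e$-cuspidal, this forces $\bL\leq\bK$. Finally $Q:=\langle A,z\rangle$ is abelian, so $b_Q$ induces to both $b_A$ and $b_{\langle z\rangle}$. These two blocks therefore induce to the same block of $\bK^F$, which proves \eqref{eq:claim}.
\end{proof}

\section{Brauer--Lusztig blocks}\label{sec:main}

\subsection{Passing to $(e,\ell')$-pairs}

Let $\bT$ be an $F$-stable maximal torus, let $\theta\in\irr(\bT^F)$ have $\ell$-power order, and let $(\bT^*,t)$ be the dual pair. By (G1) and (G2), the group $C^\circ_{\bG^*}(t)$ is an $E$-split Levi subgroup. Let $\bH\geq\bT$ be the $E$-split Levi subgroup of $\bG$ dual to it. Then $t$ defines a linear character $\tau$ of $\bH^F$ that has $\ell$-power order and extends $\theta$. Put
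\[J_\bG(f):=\epsilon_\bG\epsilon_\bH\R_\bH^\bG(\tau f),\]
with the usual signs. If $s_\ell=t$, then $C^\circ_{\bG^*}(s)C_{\bG^*}(s)^{F^*}\leq C_{\bG^*}^\circ(t)$ by (G2). So Lusztig's theorem on induction from a Levi subgroup containing the centraliser \cite[Proposition 8.26 and Theorem 8.27]{CE04} gives a bijection
\begin{equation}\label{eq:J}
J_\bG:\E(\bH^F,\ell')\longrightarrow\bigcup_{s_\ell=t}\E(\bG^F,[s]).
\end{equation}
In particular $J_\bG$ is an isometry on $\mathbb{Z}\E(\bH^F,\ell')$.

Up to $\bG^F$-conjugacy, $(\bH,\tau)$ depends only on the class of $t$. Indeed, any $F^*$-stable maximal torus $\bT'^*$ containing $t$ lies in $C^\circ_{\bG^*}(t)$. Thus $(\bT'^*,t)$ is dual to a pair $(\bT',\tau|_{\bT'^F})$ with $\bT'\leq\bH$, and this pair defines the same $(\bH,\tau)$.

Inside an $F$-stable Levi subgroup $\bL\geq\bT$, the same construction yields $\bL\cap\bH$, the restriction of $\tau$, and a map $J_\bL$. For $\bT\leq\bL\leq\bK$, transitivity and (D2) give
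\begin{equation}\label{eq:comm}
\R_\bL^\bK\circ J_\bL=\pm J_\bK\circ\R_{\bL\cap\bH}^{\bK\cap\bH}.
\end{equation}

\begin{lem}\label{lem:transfer}
Let $(\bL,\lambda)\ll_e(\bG,\chi)$. We can choose $(\bT,\theta)$ with $\bT\leq\bL$ so that, for $\bM:=\bL\cap\bH$, we have $\lambda=J_\bL(\mu)$ and $\chi=J_\bG(\psi)$ with $\mu\in\E(\bM^F,\ell')$ and $\psi\in\E(\bH^F,\ell')$. Moreover:
\begin{enumerate}
\item $(\bM,\mu)\ll_e(\bH,\psi)$ and $\bl(\mu)^{\bH^F}=\bl(\psi)$;
\item $\bl(\lambda)^{\bG^F}=\bl(\chi)$;
\item if $\lambda$ is $e$-cuspidal, then so is $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda\in\E(\bL^F,[s])$, and choose $(\bT,\theta)$ in $\bL$ dual to a pair $(\bT^*,s_\ell)$. Take a $\leq_e$-chain of pairs $(\bL_i,\lambda_i)$ from $(\bL,\lambda)$ to $(\bG,\chi)$. Each $\lambda_i$ lies in the series of $s$ by (D1). So $\lambda_i=J_{\bL_i}(\mu_i)$ with $\mu_i\in\E((\bL_i\cap\bH)^F,\ell')$ by \eqref{eq:J}. The groups $\bL_i\cap\bH$ are $e$-split in $\bH$. By \eqref{eq:comm} and the isometry property, the pairs $(\bL_i\cap\bH,\mu_i)$ form a $\leq_e$-chain. Together with Proposition \ref{prop:blocks}, this proves (i).

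By (D2) we have $0\neq d^1\chi=\pm d^1\R_\bH^\bG(\psi)$, so $\bl(\chi)=\bl(\psi)^{\bG^F}$ by Proposition \ref{prop:blocks}. In the same way $\bl(\lambda)=\bl(\mu)^{\bL^F}$. Now (ii) follows from (i), since both sides equal $\bl(\mu)^{\bG^F}$.

For (iii), let $(\bN,\nu)\leq_e(\bM,\mu)$. Then $\nu\in\E(\bN^F,\ell')$, and $\lambda$ occurs in $J_\bL(\R_\bN^\bM(\nu))=\pm\R_\bN^\bL(\tau\nu)$. Hence $\sR_{\bN'}^\bL(\lambda)\neq0$ for the $e$-split Levi subgroup $\bN':=C_\bL(Z^\circ(\bN)_{\Phi_e})\geq\bN$. If $\lambda$ is $e$-cuspidal, then $\bN'=\bL$, and so $\bN=\bN'\cap\bM=\bM$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{theo}\label{thm:partition}
Under Hypothesis \ref{hyp}, each $\chi\in\irr(\bG^F)$ occurs in $\R_\bL^\bG(\lambda)$ for an $e$-cuspidal pair $(\bL,\lambda)$, and this pair is unique up to $\bG^F$-conjugacy.
\end{theo}

\begin{proof}
Choose an $e$-cuspidal pair $(\bL,\lambda)\ll_e(\bG,\chi)$ and apply Lemma \ref{lem:transfer}. By \eqref{eq:comm},
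\begin{equation}\label{eq:final}
\R_\bL^\bG(\lambda)=\pm J_\bG\left(\R_\bM^\bH(\mu)\right).
\end{equation}
By Hypothesis \ref{hyp} (iv), the character $\psi$ occurs in $\R_\bM^\bH(\mu)$. Hence $\chi=J_\bG(\psi)$ occurs in $\R_\bL^\bG(\lambda)$.

Let $(\bL',\lambda')\leq_e(\bG,\chi)$ be a second $e$-cuspidal pair, and apply Lemma \ref{lem:transfer} to it. The class of $t$ is determined by $\chi$. After conjugating $(\bL',\lambda')$ we therefore obtain the same $(\bH,\tau)$, and the same $\psi$ by \eqref{eq:J}. The resulting pairs $(\bM,\mu)$ and $(\bM',\mu')$ are $(e,\ell')$-cuspidal in $\bH$, and both blocks $\bl(\mu)$ and $\bl(\mu')$ induce to $\bl(\psi)$. Proposition \ref{prop:prop} for $\bH$ and \eqref{eq:final} show that $\R_\bL^\bG(\lambda)$ and $\R_{\bL'}^\bG(\lambda')$ are proportional. Both are non-zero, so the Mackey formula gives
\[0\neq\left\langle\R_\bL^\bG(\lambda),\R_{\bL'}^\bG(\lambda')\right\rangle=\sum_g\left\langle\sR^\bL_{\bL\cap{}^g\bL'}(\lambda),\sR^{{}^g\bL'}_{\bL\cap{}^g\bL'}({}^g\lambda')\right\rangle.\]
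Here $g$ runs over representatives of those double cosets in $\bL^F\backslash\bG^F/\bL'^F$ for which $\bL\cap{}^g\bL'$ contains a maximal torus. Such an intersection is $e$-split in both $\bL$ and ${}^g\bL'$. By cuspidality, a non-zero term has $\bL={}^g\bL'$ and $\lambda={}^g\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:partition}, the series $\E(\bG^F,(\bL,\lambda))$, one for each class of $e$-cuspidal pairs, partition $\irr(\bG^F)$. Each series lies in the block $\bl(\lambda)^{\bG^F}$ by Lemma \ref{lem:transfer} (ii). By (D1) it also lies in a single Lusztig series, which is $\E(\bG^F,[s])$ exactly when $(\bL,\lambda)$ is an $(e,s)$-pair. Intersecting the partition with $\irr(B)\cap\E(\bG^F,[s])$ gives the theorem.
\end{proof}

\end{document}
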